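\documentclass[runningheads,a4paper]{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\def\PER{{\rm PER}}
\def\FP{{\rm FP}}
\def\VP{{\rm VP}}
\def\VNP{{\rm VNP}}
\def\sharpP{{\rm \# P}}

\begin{document}
\mainmatter
\title{A Dichotomy Theorem for Partition Functions with Polynomial Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Partition Functions with Polynomial Weights}
\institute{}
\maketitle

\begin{abstract}
Briquel and Koiran classified, in Valiant's model, the polynomials that list the satisfying assignments of boolean formulas. We prove a dichotomy for all constraint satisfaction polynomials in characteristic zero. The domain is any finite set, the values of the constraints are arbitrary polynomials, and each occurrence of a constraint has its own indeterminates. These may record as little of an assignment as one wishes. For every finite set $S$ of such constraints, either all the associated families are in $\VP$, or one of them is $\VNP$-complete under oracle reductions. The easy sets are recognized by the existence of one permutation of the fourth power of the domain, and some of them have a $\sharpP$-hard counting problem. We also answer a question of Briquel and Koiran: the 0/1 partial permanent is $\sharpP$-complete under many-one reductions.
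\end{abstract}

\section{Introduction}

Creignou and Hermann~\cite{CH96} showed that counting the solutions of a boolean constraint satisfaction problem is always in $\FP$ or $\sharpP$-complete. Extending this result took two decades. Bulatov~\cite{Bul13} treated all finite domains, Dyer and Richerby~\cite{DR13} made the criterion decidable, and Cai and Chen~\cite{CC17} allowed complex weights. Liu and Meng~\cite{LM26} have since shown that the Cai--Chen criterion is decidable too, and Zhou~\cite{Zhou26} has given a dichotomy for Holant problems on all finite domains.

In Valiant's algebraic theory~\cite{Val79,Bur00} one asks for a generating polynomial instead of a number, and the classes $\VP$ and $\VNP$ replace $\FP$ and $\sharpP$. The boolean case was settled by Briquel and Koiran~\cite{BK09}. They attach to a formula $\phi$ the sum of the monomials $X_1^{x_1}\cdots X_n^{x_n}$ over its satisfying assignments $x$.

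\begin{theorem}[Briquel and Koiran]\label{bk}
Let $S$ be a finite set of boolean relations. If each of them is defined by affine equations in at most two variables, the polynomials of $S$-formulas have circuits of polynomial size. In all other cases they include a $\VNP$-complete family.
\end{theorem}

Three features of this setting are restrictive. The domain has two elements, the constraints carry no weights, and a monomial determines the whole assignment. The third feature is the most important one. It makes all unary weights available, as in the \emph{conservative} case of counting~\cite{CDG15}. Many generating polynomials do not have it: one may record only the monochromatic edges of a colouring, or only one colour class. The coefficients are then themselves counts, and may be $\sharpP$-hard to compute.

Other algebraic dichotomies~\cite{dRA12,Eng16} concern polynomials that list the graphs homomorphic to a fixed graph. Polynomial weights appear in~\cite{Zhou26}, but there a fixed number of indeterminates is shared by the whole instance. The result then has polynomially many monomials, and is trivially easy in Valiant's model.

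\subsection*{Main Contributions}

We remove all three restrictions. Fix a field $K$ of characteristic zero and a nonempty finite set $D$.

\begin{definition}
A \emph{constraint} of rank $k$ is a map $f:D^k\to K[t_1,\dots,t_r]$, where $r\geq0$. The $t_i$ are its \emph{parameters}. An \emph{$S$-formula} $\phi$ is a list of applications of constraints $f_1,\dots,f_m\in S$ to tuples $\sigma_1,\dots,\sigma_m$ of variables taken among $x_1,\dots,x_n$. Its polynomial is
\begin{equation}\label{Z}
Z(\phi)=\sum_{x\in D^n}\ \prod_{j=1}^m f_j(x_{\sigma_j};t^{(j)}),
\end{equation}
where $t^{(1)},\dots,t^{(m)}$ are disjoint blocks of indeterminates. If some of the variables are left out of the summation, we obtain a new constraint, called a \emph{gadget} of~$S$.
\end{definition}

The setting of Theorem~\ref{bk} is obtained by adding the unary constraint $x\mapsto t^x$ to a set of boolean relations. The easy sets will be those in which the parameters can always be moved to unary factors.

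\begin{definition}
The set $S$ is \emph{split} if every gadget $F$ of rank $k\geq1$ can be written
$$F(x;t)=c(x)\,g_1(x_1;t)\cdots g_k(x_k;t),$$
with $c:D^k\to K$ and $g_i:D\to K[t]$.
\end{definition}

Nothing is required of the function $c$. The definition involves infinitely many gadgets, but it has a finite equivalent. For a $k$-tuple $e$ of elements of $D^4$, let $e^1,\dots,e^4\in D^k$ be its four components, and set
$$\widehat f(e;t,t')=f(e^1;t)\,f(e^2;t)\,f(e^3;t')\,f(e^4;t').$$
A permutation of $D^4$ \emph{preserves} $\widehat f$ if applying it to all the arguments never changes this polynomial.

\begin{theorem}[Main Theorem]\label{main}
Let $S$ be a finite set of constraints over $D$. If $S$ is split, then $(Z(\phi_n))$ is in $\VP$ for every sequence $(\phi_n)$ of $S$-formulas of polynomial size. If $S$ is not split, then $(Z(\phi_n))$ is $\VNP$-complete under $c$-reductions for some such sequence.

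Moreover, $S$ is split if and only if there is a permutation $\pi$ of $D^4$ that preserves $\widehat f$ for every $f\in S$ and satisfies, for all $a,b\in D$,
\begin{equation}\label{perm}
\pi(a,b,a,b)=(a,b,a,b),\qquad \pi(a,b,b,a)=(b,a,a,b).
\end{equation}
\end{theorem}

Proofs that $\VP\neq\VNP$ were announced in November 2026 (see the account in~\cite{NC26}). We do not use them. Over any field where that separation holds, Theorem~\ref{main} says exactly which sets $S$ admit circuits of polynomial size.

The dividing line is not the one known for counting, and neither kind of hardness implies the other.
\begin{itemize}
\item[(i)] Solutions of equations $x\oplus y\oplus z=0$ are easy to count. With the weight $t^z$ we get the gadget $t^{x\oplus y}$, so this set is not split.
\item[(ii)] Homomorphisms to the disjoint union of $K_3$ and $K_4$ are $\sharpP$-hard to count~\cite{DG00}. Give the weight $t$ to the vertices of $K_3$ and the weight 1 to the others. Each connected component of a gadget is sent into one of the two cliques, so this set is split.
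\end{itemize}
The second phenomenon cannot occur in Theorem~\ref{bk}. It shows that a hardness proof must find a hard part of the problem \emph{to which the parameters have access}.

Our method is to look only at the multiplicity of an irreducible polynomial in the values of a gadget. This is an integer-valued function of the assignment, and it ignores all the constants. We show that such functions can be turned into new constraints, and that they can then be added, subtracted and minimized freely. The rest of the proof is combinatorial. It uses no counting dichotomy and no universal algebra.

Several ingredients come from earlier work. Pinning and Vandermonde interpolation are standard in counting~\cite{BD07,CC17}. A criterion stated as a symmetry of a power of the domain appears in~\cite{DR13}, and ours is likewise derived by Lov\'asz's counting argument~\cite{Lov67}. Cost functions were used to study weighted counting in~\cite{CDG15}, and isolating two values as the minimizers of a cost function is a familiar step for valued constraints~\cite{TZ16}. As in~\cite{BK09}, the hard polynomial at the end of the reduction is the partial permanent.

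The theorem has two limitations. Completeness is obtained for $c$-reductions, as in the affine case of~\cite{BK09}, and not for projections. We also prove nothing in positive characteristic. Our argument uses logarithms and divides by cardinalities, and some of the obstacles to working modulo a prime are described in~\cite{KB25}.

\subsection*{Organization of the Paper and Additional Results}

Section~\ref{prelim} fixes the terminology and Section~\ref{easy} treats the easy case. In Section~\ref{monomial} we turn multiplicities into constraints. Section~\ref{modular} shows that $S$ is split when all the resulting cost functions are modular, and Section~\ref{hard} proves $\VNP$-completeness when one of them is not. As an application we obtain the completeness of a large class of graph homomorphism polynomials. The permutation criterion is established in Section~\ref{criterion}. In Section~\ref{manyone}, which is independent of the rest, we solve the problem on many-one reductions left open in~\cite{BK09}.

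\section{Preliminaries}\label{prelim}

\subsection{Constraint satisfaction problems}

The size of the formula in~(\ref{Z}) is $n+m$. A \emph{$p$-family} of formulas is a sequence of polynomially bounded size. The \emph{support} of a constraint is the set of tuples whose value is not the zero polynomial. For an irreducible $q\in K[t]$ and $x$ in the support of $f$, we write $v_q(f)(x)$ for the multiplicity of $q$ in $f(x;t)$.

We say that $S$ has the \emph{exchange property} if
\begin{equation}\label{exch}
\begin{split}
&F(x,y;t)\,F(x',y';t)\,F(x,y';t')\,F(x',y;t')\\
&\qquad=F(x,y';t)\,F(x',y;t)\,F(x,y;t')\,F(x',y';t')
\end{split}
\end{equation}
for every gadget $F$, every division of its arguments into two blocks, and all tuples $x,x'$ for the first block and $y,y'$ for the second.

\begin{remark}\label{splitexch}
A split set has the exchange property. Indeed, after $F$ is replaced by its factorization, the two sides of~(\ref{exch}) consist of the same factors.
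\end{remark}

\subsection{$\VNP$-completeness and $\sharpP$-completeness}

We follow~\cite{Bur00}. All families of polynomials have polynomially bounded degree and number of variables. A family is in $\VP$ if it has arithmetic circuits of polynomial size, with arbitrary constants from $K$. It is in $\VNP$ if it is obtained from a $\VP$ family by summing over all boolean values of some of the variables. If we encode the elements of $D$ by bits and interpolate the tables of the constraints, we see that $(Z(\phi_n))\in\VNP$ for every $p$-family of $S$-formulas.

A family $(f_n)$ \emph{$c$-reduces} to $(g_n)$ if $f_n$ has circuits of polynomial size with oracle gates for one polynomial $g_{p(n)}$, where $p$ is polynomially bounded. Completeness always refers to these reductions. We need two known results.
\begin{itemize}
\item[(i)] The partial permanent $\PER^*_n=\sum_M\prod_{(i,j)\in M}X_{ij}$, where $M$ ranges over all matchings of $K_{n,n}$, is $\VNP$-complete. This is due to Jerrum; see~\cite[Chapter~3]{Bur00}.
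\item[(ii)] Over an infinite field, a polynomial of degree $d$ computed by a circuit of size $s$ with divisions has a circuit without divisions of size polynomial in $s$ and $d$~\cite{Str73}.
\end{itemize}

For finite sets of constraints we write $T\preceq S$ if, for every $T$-formula $\phi$, the polynomial $Z(\phi)$ has a circuit of polynomial size with oracle gates for polynomials of $S$-formulas of polynomial size. This relation is transitive. The gates may use different formulas, but this makes no difference.

\begin{lemma}\label{transfer}
If $T\preceq S$ and some $p$-family of $T$-formulas has $\VNP$-complete polynomials, then so does some $p$-family of $S$-formulas.
\end{lemma}
\begin{proof}
Take the circuit for the $n$th $T$-formula and discard the oracle gates whose polynomial is zero. Let $\phi_n$ be the disjoint union of the formulas used by the other gates. Then $Z(\phi_n)$ is a product of nonzero polynomials in disjoint sets of variables. Since $K$ is infinite, each factor is obtained from $Z(\phi_n)$, up to a nonzero scalar, by substituting constants in the other factors. \qed
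\end{proof}

A \emph{many-one reduction} from a counting problem $f$ to a counting problem $g$ is a pair of polynomial-time functions with $f(x)=\tau(g(\sigma(x)))$. Note that $\tau$ does not receive $x$. The 0/1 permanent is $\sharpP$-complete for these reductions~\cite{Z91}.

\section{Split constraints}\label{easy}

\begin{theorem}\label{vp}
If $S$ is split, the polynomials of $S$-formulas have circuits of polynomial size.
\end{theorem}
\begin{proof}
Let $\phi$ have $n\geq1$ variables. Let $F_j$ be the gadget obtained by leaving $x_1,\dots,x_j$ free, and let $R_j$ be its support. Then $F_0=Z(\phi)$ and
\begin{equation}\label{elim}
F_{j-1}(x)=\sum_{a\in D}F_j(x,a).
\end{equation}
We may assume $Z(\phi)\neq0$, so that no $R_j$ is empty.

For $j\geq1$ and $x\in R_j$, let $\chi(x)\in\{0,1\}^{j|D|}$ be the indicator vector of the pairs $(i,x_i)$. Let $L_j$ be the lattice generated by these vectors, and let $\rho\leq j|D|$ be its rank. Choose $\rho$ linearly independent vectors $\chi(x)$. The index in $L_j$ of the lattice that they generate divides each of their $\rho\times\rho$ minors, so it is at most $\rho!$. Adding a vector $\chi(x)$ from outside the current lattice at least halves the index. Hence there is a set $B_j\subseteq R_j$ of size at most $\rho+\log_2\rho!$ whose vectors generate $L_j$.

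For each $x\in R_j$ we can write $\chi(x)=\sum_{y\in B_j}n_y\chi(y)$ with integers $n_y$. These can be taken of polynomial bit length, as for any solvable system of linear diophantine equations~\cite[Chapter~5]{Sch86}. Since $S$ is split,
$$F_j(x)=\kappa\prod_{y\in B_j}F_j(y)^{n_y}$$
for some $\kappa\in K$. By repeated squaring, any value of $F_j$ is thus computed from its values on $B_j$ with polynomially many multiplications and divisions.

The values of $F_n$ on $B_n$ are products of entries of constraints. From the values of $F_j$ on $B_j$, equation~(\ref{elim}) gives those of $F_{j-1}$ on $B_{j-1}$ at a polynomial additional cost. After $n$ steps we reach $Z(\phi)$. Its degree is linear in the size of $\phi$, so the divisions can be removed. \qed
\end{proof}

\section{Monomial constraints}\label{monomial}

For $R\subseteq D^k$ and $d:R\to\mathbb N$, let $M_d$ be the constraint with one parameter $Y$ whose value is $Y^{d(x)}$ on $R$ and 0 elsewhere. For a constraint $f$ with support $R$, let $V(f)\subseteq K^R$ be the space spanned by the constant functions and the functions $v_q(f)$.

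\begin{definition}
The constraints \emph{derivable} from $S$ are those obtained from $S$ by finitely many applications of the following rules.
\begin{itemize}
\item[(R1)] Form a gadget, substitute polynomials for the parameters of a constraint, or multiply a constraint by a new parameter.
\item[(R2)] Introduce the unary constraint $\delta_a$, equal to 1 at $a\in D$ and to 0 elsewhere.
\item[(R3)] From a constraint $c$ without parameters, form the constraint $c^-$, equal to $1/c$ on the support of $c$ and to 0 elsewhere.
\item[(R4)] From a constraint $f$, form $M_d$ for any $d\in V(f)$ with values in $\mathbb N$.
\end{itemize}
\end{definition}

\begin{theorem}\label{derive}
Let $T$ be a finite set of constraints derivable from $S$. Then $T\preceq S$. If $S$ has the exchange property, so does $T$.
\end{theorem}
\begin{proof}
By induction on the number of steps, it suffices to treat $T=S\cup\{g\}$, where $g$ is obtained from $S$ by a single rule. For (R1), a gadget of $T$ comes from a gadget of $S$ by substitutions and multiplications by parameters, and both claims follow.

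\smallskip\noindent\emph{Rule (R2).}
We add all the $\delta_a$ at once. Let $\phi$ be a formula using them. If a variable is pinned to two different values, then $Z(\phi)=0$. Otherwise, remove the pins and merge the variables pinned to $a$ into one free variable $z_a$, which we create if there is none. This gives a gadget $J$ of $S$ with $Z(\phi)=J(\iota)$, where $\iota$ is the tuple $z_a=a$.

Let $C$ be the set of tuples at which every gadget of $S$ of rank $|D|$ has the same value as at $\iota$. For each $z\notin C$, choose a gadget, with its parameters set to constants, whose table $G_z$ satisfies $G_z(z)\neq G_z(\iota)$. The indicator function of $C$ is
$$\prod_{z\notin C}\frac{G_z-G_z(z)}{G_z(\iota)-G_z(z)}.$$
This is a linear combination of specialized gadgets, and it does not depend on $\phi$. Multiply it by $J$ and sum over the free variables. We obtain $|C|\,Z(\phi)$ from a bounded number of oracle calls, and $|C|\neq0$ in $K$.

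For the exchange property, make the pinned summation variables of a gadget free. Place them in the first block, with their prescribed values in both $x$ and $x'$. The pins on the original free variables contribute the same factor to both sides of~(\ref{exch}).

\smallskip\noindent\emph{Rule (R3).}
Suppose that $c^-$ occurs $m$ times in $\phi$. Replacing each occurrence by $j\geq1$ copies of $c$ gives a polynomial $\sum_\lambda\lambda^jA_\lambda$. Here $\lambda$ ranges over the products of $m$ nonzero values of $c$, and $A_\lambda$ does not depend on $j$. There are polynomially many $\lambda$, so a Vandermonde system gives the $A_\lambda$. We then have $Z(\phi)=\sum_\lambda\lambda^{-1}A_\lambda$.

After the same replacement in a gadget, the difference of the two sides of~(\ref{exch}) is also of the form $\sum_\lambda\lambda^jA_\lambda$, with distinct $\lambda\neq0$. It vanishes for all $j\geq1$, hence also for $j=-1$.

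\smallskip\noindent\emph{Rule (R4).}
We may assume that the support $R$ of $f$ is nonempty. After multiplying $f$ by a new parameter, we may also assume that $V=V(f)$ is spanned by the functions $v_q=v_q(f)$. Here $q$ ranges over the irreducible factors of the nonzero values of $f$, taken up to scalars. At a point $\tau$ where none of these factors vanishes, consider the vectors
$$w_{\tau,i}=\Big(\frac{\partial_if(x;\tau)}{f(x;\tau)}\Big)_{x\in R}=\sum_q\frac{\partial_iq(\tau)}{q(\tau)}\,v_q\ \in V.$$
They span $V$. Indeed, if a linear form $\ell$ vanishes on all of them, then the rational function $\sum_q\ell(v_q)\,\partial_iq/q$ is zero for every $i$. Given $q$, choose $i$ with $\partial_iq\neq0$. As $q$ does not divide $\partial_iq$, we get $\ell(v_q)=0$.

Choose a basis $w_{\tau_1,i_1},\dots,w_{\tau_s,i_s}$ of $V$, and let $\varepsilon_i$ denote the $i$th unit vector. The formal power series
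$$\Lambda(u_1,\dots,u_s)=\sum_{k=1}^s\Big(\log\frac{f(x;\tau_k+u_k\varepsilon_{i_k})}{f(x;\tau_k)}\Big)_{x\in R}$$
has all its coefficients in $V$, as one sees by factoring the values of $f$. Its linear part $\sum_ku_kw_{\tau_k,i_k}$ is an isomorphism from $K^s$ to $V$. By the formal inverse function theorem, there are series $u_k(h)\in hK[[h]]$ with $\Lambda(u(h))=\log(1+h)\,d$. Put $c(x)=\prod_kf(x;\tau_k)$. Taking exponentials, we find that for every tuple $x$,
\begin{equation}\label{series}
M_d(x;1+h)=c^-(x)\prod_{k=1}^sf\big(x;\tau_k+u_k(h)\varepsilon_{i_k}\big).
\end{equation}
The constraint $c^-$ is covered by (R1) and (R3). Identity~(\ref{exch}) survives the substitution of power series, so the exchange property is preserved.

Now let $\phi$ contain $m$ occurrences of $M_d$, with parameters $1+h_1,\dots,1+h_m$. The degree of $Z(\phi)$ in the $h_i$ is at most $N=m\max d$. Replace each occurrence by the right-hand side of~(\ref{series}), with the series $u_k$ truncated after degree $N$. The resulting polynomial $\widetilde Z$ has polynomially bounded degree, and $Z(\phi)$ is the sum of its terms of degree at most $N$ in the $h_i$. This sum is recovered by interpolation from $\widetilde Z(\theta h_1,\dots,\theta h_m)$, for polynomially many $\theta\in K$. \qed
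\end{proof}

\section{Modular cost functions}\label{modular}

A \emph{cost function} is a map $d:R\to\mathbb Z$ with a nonempty domain $R\subseteq D^k$. We call it \emph{derivable} if the constraint $M_{d-\min d}$ is derivable from $S$. By (R4), this holds for every integer-valued function in $V(f)$ when $f$ is a nonzero derivable constraint. In particular it holds for $v_q(F)$ when $F$ is a nonzero gadget.

\begin{lemma}\label{closure}
The following operations preserve derivability of cost functions, provided that the resulting domain is nonempty.
\begin{enumerate}
\item Permuting, adding or identifying arguments, or fixing their values.
\item Taking a rational linear combination on the intersection of the domains, if its values there are integers.
\item Minimizing or maximizing over an argument. The new domain is the projection of the old one.
\item Restricting a function to the set of its minimizers, or of its maximizers.
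\end{enumerate}
\end{lemma}
\begin{proof}
Shift the given functions so that their minimum is 0. In each case we give a derivable constraint $f$ with the required support, such that the new function lies in $V(f)$. For the first operation, take a gadget made of $M_d$ and the $\delta_a$. For the second, take the product of the monomial constraints, with distinct parameters. For minimization, take $\sum_aM_d(x,a;Y)$. No cancellation occurs in this sum, so the multiplicity of $Y$ in it is $\min_ad(x,a)$. For the set of minimizers, substitute $Y=0$ in $M_d$. Maxima reduce to minima by the second operation. \qed
\end{proof}

Zero coefficients are allowed in the second operation. We may therefore restrict a derivable cost function to the domain of another one.

A cost function $d$ is \emph{modular} if, for every division of its arguments into two blocks,
$$d(x,y)+d(x',y')=d(x,y')+d(x',y)$$
whenever the four tuples lie in its domain. The domains may be complicated relations. The next lemma shows that their overlaps do not affect minima.

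\begin{lemma}\label{overlap}
Assume that all derivable cost functions are modular. Let $e$ be one of them, with domain $C\subseteq D$. Let $R\subseteq D^k\times D$ be the domain of another, and put $R(x)=\{a:(x,a)\in R\}$. If $C\cap R(x)\cap R(x')$ is nonempty, then $e$ has the same minimum on this set as on $C\cap R(x)$.
\end{lemma}
\begin{proof}
Let $\mu'$ and $\mu$ be these two minima, in that order. With $x$ fixed, the function
$$g(y,y')=\min\{e(a):a\in C\cap R(x)\cap R(y)\cap R(y')\}$$
is derivable. We have $g(x,x)=\mu$ and $g(x,x')=g(x',x)=g(x',x')=\mu'$. Modularity gives $\mu+\mu'=2\mu'$. \qed
\end{proof}

\begin{theorem}\label{modsplit}
If all derivable cost functions are modular, then $S$ is split.
\end{theorem}
\begin{proof}
We show by induction on $k\geq1$ that a nonnegative derivable cost function $d$ of rank $k$ is equal on its domain to $d_1(x_1)+\dots+d_k(x_k)$, for some maps $d_i:D\to\mathbb N$. This is clear for $k=1$.

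For $k\geq2$, let $R$ be the domain of $d$ and put
$$d'(x)=\min_ad(x,a),\qquad e(x,a)=d(x,a)-d'(x).$$
Both functions are nonnegative and derivable, and the induction hypothesis applies to $d'$. It remains to see that $e(x,a)$ depends only on $a$. Suppose that $O=R(x)\cap R(x')$ is nonempty. Since $e$ is modular, $e(x,\cdot)-e(x',\cdot)$ is constant on $O$. The minimum of $e(x,\cdot)$ on $R(x)$ is 0, so by Lemma~\ref{overlap} its minimum on $O$ is 0. The same is true of $e(x',\cdot)$. The constant is therefore 0.

Now let $F$ be a nonzero gadget of rank $k\geq1$. For each irreducible factor $q$ of one of its nonzero values, write $v_q(F)(x)=\sum_id_{q,i}(x_i)$. Put $g_i(a)=\prod_qq^{d_{q,i}(a)}$. On the support of $F$, the polynomials $F(x)$ and $\prod_ig_i(x_i)$ differ by a scalar $c(x)$. Outside the support we take $c(x)=0$. \qed
\end{proof}

\section{Non modular cost functions}\label{hard}

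We now extract a boolean variable from any failure of modularity.

\begin{lemma}\label{twoclasses}
Assume that some derivable cost function is not modular. Then there are a set $X\subseteq D^k$ and a surjection $\psi:X\to\{0,1\}$ such that $\psi$ and $(z,z')\mapsto\psi(z)\psi(z')$ are derivable cost functions, with domains $X$ and $X\times X$.
\end{lemma}
\begin{proof}
Let $d$ violate modularity at $x,x',y,y'$. Let $X_0$ be the set of all $z$ such that $d(z,y)$ is defined. For $z,z'\in X_0$, set
$$\Delta(z,z')=\max_w\big(d(z,w)-d(z',w)\big)-\min_w\big(d(z,w)-d(z',w)\big),$$
where $w$ ranges over the tuples for which both terms are defined. One such tuple is $y$. By Lemma~\ref{closure}, $\Delta$ is a derivable cost function with domain $X_0\times X_0$. It is symmetric and nonnegative, it vanishes on the diagonal, and $\Delta(x,x')>0$.

Among the subsets of $X_0$ that are domains of derivable cost functions, choose a minimal one $X$ such that $\Delta$ is not identically zero on $X\times X$. Let $U$ be the set of derivable cost functions with domain $X$. By minimality we have:
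\begin{itemize}
\item[$(*)$] If $u\in U$ is not constant, then $\Delta$ vanishes on any two minimizers of $u$, and on any two maximizers of $u$.
\end{itemize}

The function $z\mapsto\max_{z'\in X}\Delta(z,z')$ belongs to $U$. Its maximizers include both members of a pair on which $\Delta$ is largest. By $(*)$ it is constant, and this constant is positive. It follows that for each $z\in X$, the function $u_z=\Delta(z,\cdot)\in U$ is not constant. Its minimizers are the $z'$ with $\Delta(z,z')=0$. By $(*)$ again, the condition $\Delta=0$ is transitive. It is thus an equivalence relation on $X$, and the class of $z$ is the set of minimizers of $u_z$.

Fix $a\in X$. We claim that each $u\in U$ is of the form $\alpha u_a+\beta$. Otherwise the points $(u_a(z),u(z))$, for $z\in X$, are not collinear, and their convex hull is a polygon. The elements of $X$ sent to a given side are the minimizers of a nonconstant integer combination of $u_a$ and $u$. By $(*)$ they lie in one class. Consecutive sides share a vertex, so all the elements sent to the boundary lie in one class. But they include $a$, which minimizes $u_a$, and the maximizers of $u_a$, which are not equivalent to $a$. This proves the claim.

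In particular, each $u_z$ is a nonconstant affine function of $u_a$. The class of $z$ is therefore the set $A$ of minimizers of $u_a$ or the set $B$ of its maximizers. So $X$ is the disjoint union of $A$ and $B$, and each $u_z$ is constant on both sets. By symmetry, $\Delta$ takes a single value $\gamma>0$ on $A\times B$. Take $\psi=u_a/\gamma$. Then
$$\psi(z)\psi(z')=\tfrac12\big(\psi(z)+\psi(z')-\Delta(z,z')/\gamma\big),$$
and Lemma~\ref{closure} applies to both functions. \qed
\end{proof}

\begin{theorem}\label{vnp}
If some derivable cost function is not modular, there is a $p$-family of $S$-formulas with $\VNP$-complete polynomials.
\end{theorem}
\begin{proof}
Take $X$ and $\psi$ from Lemma~\ref{twoclasses}, and let $n_i=|\psi^{-1}(i)|$. Two constraints are derivable: the weight $Y^{\psi(z)}$ on $X$, and the indicator function of $\psi(z)\psi(z')=0$ on $X\times X$. The second is obtained by setting the parameter to 0 in the monomial constraint of $\psi(z)\psi(z')$.

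For each edge $(i,j)$ of $K_{n,n}$, take a tuple of variables $z_{ij}$ and give it the weight $Y_{ij}^{\psi(z_{ij})}$. Apply the second constraint to any two distinct edges with a common endpoint. The polynomial of this formula is
$$\sum_Mn_0^{\,n^2-|M|}\prod_{(i,j)\in M}n_1Y_{ij}\ =\ n_0^{\,n^2}\,\PER^*_n\Big(\frac{n_1}{n_0}\,Y\Big),$$
where $M$ ranges over the matchings. Since $n_0$ and $n_1$ are nonzero in $K$, this family is $\VNP$-complete. We conclude with Theorem~\ref{derive} and Lemma~\ref{transfer}. \qed
\end{proof}

Theorems~\ref{vp}, \ref{modsplit} and~\ref{vnp} prove the dichotomy stated in Theorem~\ref{main}. Here is an application in which the indeterminates record only one bit of each value.

\begin{corollary}
Let $H$ be a connected non bipartite graph, possibly with loops, in which no two vertices have the same neighbourhood. Let $W$ be a nonempty proper subset of its vertices. For some graphs $G_n$ of polynomial size, the family
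$$\sum_{h:G_n\to H}\ \prod_{v:\,h(v)\in W}X_v,$$
where $h$ ranges over the homomorphisms, is $\VNP$-complete.
\end{corollary}
\begin{proof}
Let $e$ be the indicator function of $W$, and let $S$ consist of $M_e$ and the adjacency relation of $H$. The polynomial of an $S$-formula is obtained from that of a graph, possibly with loops, by substituting monomials for the $X_v$. By Theorem~\ref{vnp}, it suffices to derive a contradiction from the assumption that all derivable cost functions are modular.

By Lemma~\ref{overlap}, $e$ has the same minimum on any two neighbourhoods that meet. Any two vertices are joined by a walk of even length, so this minimum is the same for all neighbourhoods, and it equals 0. Repeated use of Lemma~\ref{overlap} shows that the minimum is also 0 on every nonempty intersection of neighbourhoods. The same argument for $-e$ shows that the maximum is 1 on these sets. However, if the neighbourhood of $z$ is maximal for inclusion, the neighbourhoods containing $z$ have intersection $\{z\}$. \qed
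\end{proof}

\section{A finite criterion}\label{criterion}

The next two lemmas complete the proof of Theorem~\ref{main}.

\begin{lemma}
$S$ is split if and only if it has the exchange property.
\end{lemma}
\begin{proof}
One direction is Remark~\ref{splitexch}. Conversely, assume the exchange property and let $d$ be a derivable cost function with minimum 0. By Theorem~\ref{derive}, $M_d$ satisfies~(\ref{exch}). On four tuples of the domain, this identity reads $Y^\alpha Y'^\beta=Y^\beta Y'^\alpha$, where $\alpha=d(x,y)+d(x',y')$ and $\beta=d(x,y')+d(x',y)$. So $d$ is modular, and Theorem~\ref{modsplit} applies. \qed
\end{proof}

\begin{lemma}
$S$ has the exchange property if and only if some permutation of $D^4$ satisfies~(\ref{perm}) and preserves $\widehat f$ for all $f\in S$.
\end{lemma}
\begin{proof}
Put $E=D^4$. If we replace each $f$ by $\widehat f$ in a gadget $F$ and let the variables range over $E$, we obtain $\widehat F$. The left-hand side of~(\ref{exch}) is the value of $\widehat F$ at the arguments $(x_i,x'_i,x_i,x'_i)$ and $(y_j,y'_j,y'_j,y_j)$. The right-hand side is its value at the images of these arguments under~(\ref{perm}). A permutation preserving all the $\widehat f$ preserves $\widehat F$, so the condition is sufficient.

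Conversely, let $P\subseteq E$ consist of the elements $(a,b,a,b)$ and $(a,b,b,a)$. Let $\iota:P\to E$ be the inclusion, and let $\pi_0:P\to E$ be the injection prescribed by~(\ref{perm}). Consider the $K$-algebra $\mathcal A$ of functions of a map $\pi:E\to E$ generated by:
\begin{itemize}
\item[(i)] the functions $\widehat f(\pi(e_1),\dots,\pi(e_k))$, with the parameters set to any constants;
\item[(ii)] the indicator functions of the equalities $\pi(e)=\pi(e')$.
\end{itemize}
The exchange property implies that, for every $\Phi\in\mathcal A$,
\begin{equation}\label{lovasz}
\sum_{\pi|_P=\iota}\Phi(\pi)=\sum_{\pi|_P=\pi_0}\Phi(\pi).
\end{equation}
It is enough to check this for a product of generators. Regard the elements of $E$ as variables, those of $P$ being free, and merge them according to the equalities. If two distinct free variables are merged, both sums vanish. Otherwise they are the two sides of an instance of~(\ref{exch}).

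Let $G$ be the group of permutations of $E$ preserving all the $\widehat f$. Each generator of $\mathcal A$ is constant on $G$. Each map outside $G$ is distinguished from the identity by some generator. The product formula used for rule (R2) then shows that $\mathcal A$ contains the indicator function of $G$. For this function, the left-hand side of~(\ref{lovasz}) is a positive integer. The right-hand side is therefore nonzero, and some element of $G$ extends $\pi_0$. \qed
\end{proof}

In particular, the dichotomy is decidable when the coefficients are algebraic numbers.

\section{A $\sharpP$-completeness proof}\label{manyone}

The partial permanent of a 0/1 matrix counts all the matchings of a bipartite graph. Briquel and Koiran~\cite{BK09} asked whether it is $\sharpP$-complete under many-one reductions. Pendant paths and Fibonacci numbers were used by Vadhan~\cite{Vad01} to produce interpolation points. We use one long path to produce a modulus.

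\begin{theorem}
The 0/1 partial permanent is $\sharpP$-complete under many-one reductions.
\end{theorem}
\begin{proof}
Membership in $\sharpP$ is clear. We reduce from the 0/1 permanent. Let $G$ be a bipartite graph with $n\geq1$ vertices on each side, and let $m_k$ be its number of matchings with $k$ edges. Attach to each vertex a path with $L=2n^2$ new vertices. The new graph is bipartite, with two sides of equal size.

Let $\varphi_1=\varphi_2=1,\varphi_3=2,\dots$ be the Fibonacci numbers, and put $a_n=\varphi_{L+2}$ and $b_n=\varphi_{L+1}$. A path with $j$ vertices has $\varphi_{j+1}$ matchings. Hence each pendant path contributes a factor $b_n$ if its root is matched inside $G$, and a factor $a_n$ otherwise. The number of matchings of the new graph is
$$N=\sum_{k=0}^nm_k\,b_n^{2k}\,a_n^{2n-2k}.$$
Since $L$ is even, Cassini's identity gives $b_n^2\equiv1\pmod{a_n}$. Also $a_n\geq2^{n^2}>n!$. The permanent $m_n$ is therefore the remainder of $N$ modulo $a_n$.

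We must still find $n$ from $N$ alone. As $G$ has at most $2^{n^2}$ matchings,
$$a_n^{2n}\leq N\leq2^{n^2}a_n^{2n}\leq a_n^{2n+1}<a_{n+1}^{2n+2}.$$
So $n$ is the largest integer $j$ with $a_j^{2j}\leq N$, and it can be computed in time polynomial in the length of $N$. \qed
\end{proof}

\end{document}
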